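# The Sample Complexity of Sparse Bernoulli Autoregressive Networks with Memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the estimation of a multivariate Bernoulli process with $N$ units and $p$ lags from a single trajectory. We assume only that each unit has at most $s$ parents, whose weights have total magnitude at most $A$. There is no condition on mixing, stationarity, the spectrum or the out-degrees. For the logistic link and minimum edge weight $\beta$, we show that recovering the network takes $e^{\Theta(\sqrt{As})}\beta^{-2}\log N$ samples. This holds when $A_0\le A\le s$ for a universal constant $A_0$, and when $N$ and $p$ are in the high-dimensional, long-memory regime. For fixed $A$, we attain the optimal order $e^{O(\sqrt s)}\beta^{-2}\log(Np)$ in polynomial time, with an estimator that also handles general links and approximate sparsity. In contrast, the $\ell_1$-regularized maximum likelihood estimator can fail with $e^{\Omega(s)}$ samples, however it is tuned. The upper bounds rest on a null space property that respects the order of time. The lower bounds come from networks that measure and cancel their own noise.

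## 1 Introduction

Binary time series arise whenever one records which members of a population are active at each instant, such as neurons that spike or users who post. A standard model is the multivariate Bernoulli process (MBP), in which the firing probability of each of $N$ units is a function of a linear combination of the last $p$ states of the population. The coefficients form an $N\times N\times p$ tensor $\Theta$, whose support is the network of delayed influences. Each unit usually has few parents, and one hopes to find them from a recording much shorter than the number of parameters.

Pandit et al. [PSA+19] gave guarantees of this kind for general $p$, provided the process is stationary and weakly coupled. For the Ising model, the undirected counterpart of the MBP, weak coupling is unnecessary. If the weights at each vertex have total magnitude at most $A$, the graph can be learned efficiently at any temperature, at a price $e^{\Theta(A)}$ in sample size [SW12, KM17]. We seek the corresponding theory for processes with memory: how many samples are needed if all we know is that each unit has few parents of bounded total weight?

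The difficulty is that a unit may have many children. Its value at one lag can then be reconstructed from its descendants at more recent lags, all of which enter the same regression. Restricted eigenvalue conditions can therefore fail, however fast the process mixes. We show that this has a statistical cost, and we determine that cost.

### 1.1 Key contributions

Our first contribution is a polynomial-time estimator whose $\ell_1$ error, for every unit, is at most $e^{O(\sqrt s)}\sqrt{\log(Np)/n}$. It applies to every network of bounded input weight, from any initial condition. It works backwards from the most recent lag and fits about $\sqrt s$ coefficients at a time.

Our second contribution is a matching lower bound. The exponent of the sample complexity is $\Theta(\sqrt{As})$, the geometric mean of the input weight and the in-degree. In particular, no bound polynomial in $s$ is possible. The hard instances are finitely dependent, so slow mixing is not the cause.

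Finally, we show that the usual $\ell_1$-regularized maximum likelihood estimator (R-MLE) can require $e^{\Omega(s)}$ samples. The order of time therefore has to be used in ways that the R-MLE ignores.

### 1.2 Previous work

Hall et al. [HRW19] analyzed the R-MLE for $p=1$, where the regressors are conditionally independent given the earlier past. See also [MRW19] for count data. The closest work is [PSA+19], extended to other discrete models in [PSA+20]. There, with $s_0$ denoting the sparsity of the whole tensor, $n\gtrsim s_0^3\log(N^2p)$ samples suffice, up to factors depending on the process. The hypotheses are stationarity, a lower bound on the spectral density, and a contraction condition. The last of these forces $\sum_i\|\Theta_{i**}\|_1^2$, summed over the entire network, to be bounded by a constant.

Ost and Reynaud-Bouret [OR20] obtain restricted eigenvalues under a subcritical Kalikow-type decomposition. For linear Hawkes processes of fixed degree, polylogarithmic [MS26] and logarithmic [LBB+26] observation times are known under stability or weak-interaction conditions.

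Ising models can also be learned from their dynamics without mixing [GM24]. There, symmetry of the weights bounds the outgoing influence of each vertex. Outgoing weights are known to govern the sample complexity of Gaussian directed models [DKY25], and general lower bounds for Bayesian networks appear in [GH17]. We are not aware of an earlier sample complexity of order $e^{\sqrt s}$ for any of these problems.

Several of our tools are classical. The design is a source in the sense of Santha and Vazirani [SV86]. We use inverse probability weights for sequential interventions [RHB00], the null space argument for $\ell_1$ minimization [CDD09], and localization to shrinking $\ell_1$ balls as in [ANW12]. The lower bound combines von Neumann's reliable computation with noisy gates [vN56] and the error feedback used in robust analog-to-digital conversion [DDGV06].

Section 2 describes the model, and Section 3 states the results. Section 4 derives them from four ingredients, which are proved in Sections 5 and 6 and Appendix A. Section 7 lists open problems.

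## 2 Problem Formulation

We observe $x^{1-p},\dots,x^n\in\{0,1\}^N$. The initial segment $x^{1-p},\dots,x^0$ is arbitrary. For $t\ge1$, the coordinates of $x^t$ are independent given the past, with

$$
x_i^t\mid \text{past}\ \sim\ \mathrm{Ber}\Big(f\Big(b_i+\sum_{j=1}^N\sum_{\ell=1}^p\Theta_{ij\ell}\,x_j^{t-\ell}\Big)\Big). \tag{1}
$$

The inverse link $f$ is known. The baselines $b_i$ and the tensor $\Theta$ are unknown. A *parent* of unit $i$ is a pair $(j,\ell)$ with $\Theta_{ij\ell}\ne0$.

Put $d=Np$, and number the pairs $(j,\ell)$ from oldest to newest by $u=(p-\ell)N+j\in[d]$. Write $X_{t,u}=x_j^{t-\ell}$ and $X_{t,0}=1$. Let $\theta_i\in\mathbb R^{\{0,\dots,d\}}$ have entries $\theta_{i,0}=b_i$ and $\theta_{i,u}=\Theta_{ij\ell}$. The argument of $f$ in (1) is then $\langle\theta_i,X_t\rangle$.

**Notation.** For $\Delta\in\mathbb R^{\{0,\dots,d\}}$, we write $\Delta_T$ for its restriction to $T$, and $\Delta_{\ge v}$ for its restriction to $\{v,\dots,d\}$. For $n\ge 2p$ and $\delta\in(0,\frac12]$, set

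$$
\mathbb E_n[g]=\frac1{n-p}\sum_{t=p+1}^n g_t,\qquad \|\Delta\|_n^2=\mathbb E_n\langle\Delta,X\rangle^2,\qquad \lambda=\sqrt{\frac{\log(2Np/\delta)}{n}} .
$$

The letters $c,C$ denote positive constants that may change from line to line. They are universal, except in Theorem 3.1 and Proposition 4.5 and their proofs, where they may depend on $A$ and $f$. As is customary, we regard convex programs as solved exactly.

## 3 Main Results

We make two assumptions.

**(A1)** For every $i$, $\|\theta_i\|_1\le A$, and there is a set $S_i\subseteq[d]$ with $|S_i|\le s$ and $\|(\theta_i)_{[d]\setminus S_i}\|_1\le\sigma$. Here $s\ge1$.

**(A2)** On $[-A,A]$, the function $f$ is twice differentiable, takes values in $[\varepsilon,1-\varepsilon]$ for some $\varepsilon\in(0,\frac12)$, and satisfies $|f'|\le L_f$. Both $-\log f$ and $-\log(1-f)$ have second derivative at least $c_f>0$ there.

The logistic link $f(h)=1/(1+e^{-h})$ satisfies (A2) with $\varepsilon=1/(1+e^A)$, $L_f=1/4$ and $c_f=\varepsilon(1-\varepsilon)$.

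**Theorem 3.1 (Efficient estimation).** *Assume (A1), (A2) and $n\ge2p$. There is an estimator, computed from the data and $(A,f,s,\sigma,\delta)$ by solving $\mathrm{poly}(N,p,\log n)$ convex programs, such that with probability at least $1-\delta$,*

$$
\max_i\|\hat\theta_i-\theta_i\|_1\le\Gamma\,(\lambda+\sigma),\qquad \Gamma=\min\big\{e^{C\sqrt s},\ s^2e^{Cp}\big\}.
$$

*The constant $C$ depends only on $A$ and $f$.*

When $\sigma=0$, discard the entries of $\hat\Theta$ of magnitude at most $\Gamma\lambda$. The result has no false edges, and its squared Frobenius error is at most $4\Gamma^2\|\Theta\|_0\lambda^2$. Its support is exact if all nonzero weights exceed $2\Gamma\lambda$ in magnitude.

For the next two theorems $f$ is logistic. Let $\mathcal C(A,s,\beta)$ be the class of networks that satisfy (A1) with $\sigma=0$ and whose nonzero weights have magnitude at least $\beta$.

**Theorem 3.2 (Sample complexity).** *There are universal constants $A_0,c,C$ such that the following holds for $A_0\le A\le s$ and $0<\beta\le A/(2s)$.*

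*(a) The support of every network in $\mathcal C(A,s,\beta)$ can be recovered with probability at least $1-\delta$ once*

$$
n\ge 2p+e^{C\sqrt{As}}\,\beta^{-2}\log(2Np/\delta).
$$

*With $\beta^{-4}$ in place of $\beta^{-2}$, this can be done in polynomial time.*

*(b) Suppose that $N\ge s^C$, $p\ge C\sqrt{As}\log s$ and*

$$
n\le e^{c\sqrt{As}}\,\beta^{-2}\log N .
$$

*Then every estimator of the support fails with probability at least $1/3$ for some network in $\mathcal C(A,s,\beta)$ and some initial segment.*

The R-MLE minimizes the negative log-likelihood plus $\lambda_n\sum_{i,j,\ell}|\Theta_{ij\ell}|$, with the baselines left free.

**Theorem 3.3 (Suboptimality of the R-MLE).** *Let $A_0\le A\le s$, $n\le e^{cs}$, $N\ge(ns)^C$ and $p\ge Cs\log s$. There is a stationary network in $\mathcal C(A,s,1/s)$ with a unit whose weights are positive on its parents and sum to one, such that the following holds with probability at least $0.9$. For every $\lambda_n>0$, every solution of the R-MLE gives nonpositive weight to at least $3/8$ of the parents of that unit.*

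### 3.1 Remarks on the theorems

**Scaling with $s$.** Fix $A\ge A_0$. By Theorems 3.1 and 3.2(b), the factor multiplying $\beta^{-2}$ and the logarithm is $e^{\Theta(\sqrt s)}$, and it is attained in polynomial time. The same factor is needed for estimation, since entrywise accuracy better than $\beta/2$ reveals the support. In Theorem 3.3 one can take $\log(Np)=O(s)$. Theorem 3.1 then recovers that network from $e^{O(\sqrt s)}$ samples.

The square root comes from a trade-off. Separating $k$ parents from each other costs $e^{O(Ak)}$ samples. Errors can grow by a constant factor from each group of $k$ parents to the next, which costs $e^{O(s/k)}$. The best choice is $k\asymp\sqrt{s/A}$.

**Scaling with $p$.** Fix $A\ge A_0$, and let $s$ and $p$ be large. Applying Theorem 3.2(b) with a smaller in-degree when necessary gives an exponent of at least $c\min\{\sqrt s,\,p/\log p\}$. Theorem 3.1 gives at most $C\min\{\sqrt s,\,p+\log s\}$. Thus the cost of memory is nearly exponential in $p$ at first, and then saturates. An additive term of order $p$ is unavoidable, because an all-zero initial segment reveals nothing about lag $p$ before time $p+1$.

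**Scaling with $N$.** The logarithmic factors in the upper and lower bounds agree whenever $p\le N^{O(1)}$.

**Assumptions.** The bound $e^{C\sqrt s}$ for unit $i$ uses (1) only for that unit. Of the other units, it requires only that each bit have conditional probability in $[\varepsilon,1-\varepsilon]$ given the earlier bits. They may follow a different model or be driven by hidden units.

## 4 Proof of the Main Results

We treat each unit separately, and write $\theta=\theta_i$, $S=S_i$ and $\Delta=\theta'-\theta$. The high-probability events below hold for all units at once.

We use the Azuma–Hoeffding inequality and a union bound in the following form. Consider at most $(2d)^{Ck}$ martingale difference sequences indexed by $t=p+1,\dots,n$, each bounded by $B$. Then, with probability at least $1-\delta/3$, every one of them satisfies

$$
|\mathbb E_n[g]|\le C'B\sqrt k\,\lambda. \tag{2}
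$$

### 4.1 Confidence sets

Let

$$
\mathcal L(\theta')=-\mathbb E_n\big[x_i\log f(\langle\theta',X\rangle)+(1-x_i)\log(1-f(\langle\theta',X\rangle))\big].
$$

As observed in [PSA+19], each entry of $\nabla\mathcal L(\theta)$ is an average of martingale differences bounded by $L_f/\varepsilon$. By (2), $\|\nabla\mathcal L(\theta)\|_\infty\le\lambda_0:=CL_f\lambda/\varepsilon$ with probability at least $1-\delta/3$. We work on this event. By (A2),

$$
\mathcal L(\theta')-\mathcal L(\theta)\ge\frac{c_f}2\|\Delta\|_n^2-\lambda_0\|\Delta\|_1\qquad\text{whenever }\|\theta'\|_1\le A. \tag{3}
$$

For a center $\theta^\circ$ and a radius $\rho$, define the compact convex sets

$$
\mathcal B=\{\theta':\|\theta'\|_1\le A,\ \|\theta'-\theta^\circ\|_1\le\rho\},\qquad
\mathcal K(\theta^\circ,\rho)=\Big\{\theta'\in\mathcal B:\ \mathcal L(\theta')\le\min_{\mathcal B}\mathcal L+2\rho\lambda_0\Big\}.
$$

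**Lemma 4.1.** *If $\|\theta^\circ-\theta\|_1\le\rho$, then $\theta\in\mathcal K(\theta^\circ,\rho)$. Every $\theta'$ in this set satisfies $\|\Delta\|_1\le2\rho$ and $\|\Delta\|_n^2\le8\rho\lambda_0/c_f$.*

*Proof.* On $\mathcal B$ we have $\|\Delta\|_1\le2\rho$, so (3) gives $\mathcal L(\theta)\le\min_{\mathcal B}\mathcal L+2\rho\lambda_0$. On $\mathcal K$ we have $\mathcal L(\theta')\le\mathcal L(\theta)+2\rho\lambda_0$, and (3) gives the last claim. ∎

Since $|X_{t,u}|\le1$, the error in the baseline is controlled by the other errors:

$$
|\Delta_0|\le\|\Delta_{\ge1}\|_1+\|\Delta\|_n. \tag{4}
$$

### 4.2 A triangular null space property

The next proposition replaces the restricted eigenvalue condition. For nonempty $T\subseteq[d]$, let $T^+=\{u\in[d]\setminus T:u>\min T\}$.

**Proposition 4.2.** *Fix $k\ge1$. With probability at least $1-\delta/3$, for all $\Delta$ and all $T\subseteq[d]$ with $1\le|T|\le k$,*

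$$
\|\Delta_T\|_1\le(1-2\varepsilon)\|\Delta_{T^+}\|_1+\gamma \tag{5}
$$

*holds with $\gamma=\gamma_k(\Delta):=\varepsilon^{-k}\big(\|\Delta\|_n+Ck^2\lambda\|\Delta\|_1\big)$.*

The proof is in Section 5. Apart from the slack $\gamma$, coordinates older than $T$ do not appear on the right of (5). This allows the inequality to be iterated.

**Lemma 4.3.** *Suppose $\Delta$ satisfies (5) for all $T$ with $1\le|T|\le k$. If $v\ge1$, $U\subseteq[v,d]$ and $|U|\le qk$, then*

$$
\|\Delta_{\ge v}\|_1\le2^q\big(\|\Delta_{[v,d]\setminus U}\|_1+\gamma\big).
$$

*Proof.* Split $U$, from newest to oldest, into at most $q$ consecutive groups $T_1,T_2,\dots$ of size at most $k$. Put $e_0=\|\Delta_{[v,d]\setminus U}\|_1$ and $e_j=e_{j-1}+\|\Delta_{T_j}\|_1$. The set $T_j^+$ lies in $([v,d]\setminus U)\cup T_1\cup\dots\cup T_{j-1}$. So (5) gives $e_j+\gamma\le2(e_{j-1}+\gamma)$. ∎

Lemma 4.3 bounds the error of a sparse candidate, but does not say how to find one. The following result, proved in Section 6.1, does so efficiently.

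**Proposition 4.4 (Decoding).** *Let $\mathcal K\ni\theta$ be compact and convex, and let $\gamma>0$ with $\gamma\ge\sigma$. Suppose (5) holds for all $\theta'\in\mathcal K$ and all $T$ with $1\le|T|\le k$. Then, by solving at most $d(s/k+1)$ convex programs, one can find $\theta'\in\mathcal K$ with*

$$
\|\Delta_{\ge1}\|_1\le16\,(32/\varepsilon)^{s/k+1}\,\gamma .
$$

For short memory we use a weighted $\ell_1$ norm instead. The proof is in Appendix A.

**Proposition 4.5.** *Let $\lambda\le1$. With probability at least $1-\delta/3$, whenever $\|\theta^\circ-\theta\|_1\le\rho\le A$, one convex program over $\mathcal K(\theta^\circ,\rho)$ returns $\theta'$ with $\|\Delta\|_1\le se^{Cp}(\sqrt{\rho\lambda}+\sigma)$.*

### 4.3 Proof of Theorem 3.1

The bound is trivial for $\lambda>1$, so assume $\lambda\le1$. Take $k=\lceil\sqrt s\rceil$, and suppose $\|\theta^\circ-\theta\|_1\le\rho\le A$. By Lemma 4.1 and Proposition 4.2, the set $\mathcal K(\theta^\circ,\rho)$ satisfies the hypotheses of Proposition 4.4 with

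$$
\gamma=C\varepsilon^{-k}k^2\sqrt{\rho\lambda}+\sigma.
$$

Combine that proposition with (4), or use Proposition 4.5 if its bound is better. Either way we obtain $\theta'$ with

$$
\|\theta'-\theta\|_1\le M(\sqrt{\rho\lambda}+\sigma),\qquad M=\min\{e^{C\sqrt s},se^{Cp}\}.
$$

This is at most $\rho/2$ whenever $\rho\ge\rho_*:=16M^2\lambda+4M\sigma$.

Start from $(\theta^\circ,\rho)=(0,A)$, and replace this pair by $(\theta',\rho/2)$ as long as $\rho\ge\rho_*$. The inequality $\|\theta^\circ-\theta\|_1\le\rho$ is preserved. After $O(\log(2n))$ rounds, the center is within $\rho_*$ of $\theta$. All rounds use the same three events, so the data can be reused. ∎

### 4.4 Proof of Theorem 3.2(a)

Take $k=\lceil\sqrt{s/A}\rceil$. Since $A\le s$, each of $\varepsilon^{-k}$, $k^2$, $2^{\lceil2s/k\rceil}$, $1/c_f$ and $\lambda_0/\lambda$ is at most $e^{C\sqrt{As}}$. The sample size condition gives $\lambda\le1$.

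Let $\theta'$ minimize $\mathcal L$ over vectors of $\ell_1$ norm at most $A$ that have at most $s$ parents. By (3), $\|\Delta\|_n^2\le2\lambda_0\|\Delta\|_1/c_f$. Also $\|\Delta\|_1\le2A$. Hence

$$
\gamma_k(\Delta)\le e^{C\sqrt{As}}\sqrt{\lambda\|\Delta\|_1}.
$$

The vector $\Delta_{\ge1}$ is $2s$-sparse, so Lemma 4.3 and (4) give the same bound for $\|\Delta\|_1$, with a larger $C$. Therefore $\|\Delta\|_1\le e^{C\sqrt{As}}\lambda<\beta/2$, and thresholding at $\beta/2$ recovers the support.

For the polynomial-time claim, let $\mathcal K=\mathcal K(0,A)$ and let $S$ be the support of $\theta_{\ge1}$. Scan $v=d,d-1,\dots,1$. Delete $v$ if some $\theta'\in\mathcal K$ vanishes at $v$ and at all coordinates deleted so far. Suppose inductively that the deleted set is $(v,d]\setminus S$.

If $v\notin S$, then $\theta$ itself shows that $v$ is deleted. If $v\in S$ were deleted, the corresponding $\Delta_{\ge v}$ would be supported in $S$. Lemmas 4.1 and 4.3 would then give

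$$
\beta\le|\Delta_v|\le e^{C\sqrt{As}}\sqrt\lambda,
$$

which the sample size excludes. So exactly $S$ remains. ∎

### 4.5 Proof of Theorem 3.2(b)

Both lower bounds use the following construction, proved in Section 6.2.

**Lemma 4.6 (Noise cancellation).** *Let $f$ be logistic, $A\ge A_0$, $k\ge2$ even, $R\ge1$ and $p\ge CR\log k$. There is a network in $\mathcal C(A,2k,\frac{2A}{7k})$ with at most $Rk^C$ units and a stationary, finitely dependent version with the following property. For certain distinct coordinates $u(r,q)$, $r\in[R]$, $q\in[k]$, the variable*

$$
Z_t=\sum_{r=1}^R8^{1-r}\sum_{q=1}^k\big(2X_{t,u(r,q)}-1\big)
$$

*satisfies $\mathbb P\big(|Z_t|>k8^{-R}\big)\le Rk^Ce^{-cAk}$.*

We call $\{u(r,q):q\in[k]\}$ *block $r$*. Note that $|Z_t|\le2k$ always.

Take $k=2\lceil\sqrt{s/A}\rceil$ and $R=\lfloor s/k\rfloor$. Then $2k\le s$, $Ak\ge2\sqrt{As}$ and $\sqrt{As}/8\le R\le\sqrt{As}$. For large $A_0$,

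$$
\mathbb EZ_t^2\le k^264^{-R}+4Rk^{C+2}e^{-cAk}\le e^{-c'\sqrt{As}}. \tag{6}
$$

Add an output unit with no children, in one of two states.

- In the *off* state, it has baseline $0$, weight $0$ on block 1, and weight $\beta$ on every coordinate of blocks $2,\dots,R$.
- In the *on* state, its argument is increased by $\beta Z_t/2$. This adds $\beta8^{1-r}$ to each weight on block $r$, and changes the baseline by at most $\beta k$.

The two states have different supports. In each, the output has at most $kR\le s$ parents and norm at most $\beta s+2\beta k\le A$. Since also $2A/(7k)\ge\beta$, both networks lie in $\mathcal C(A,s,\beta)$.

Because $N\ge s^C$, there is room for $J\ge\sqrt N\ge16$ disjoint copies. Leave the remaining units isolated. Let $P_0$ be the law with all outputs off, and $P_j$ the law with only output $j$ on. Under every hypothesis, draw the initial segment of the non-output units from their stationary law, and set that of the outputs to zero.

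For the logistic link, $D_{\rm KL}(\mathrm{Ber}(f(h))\,\|\,\mathrm{Ber}(f(h')))\le(h-h')^2/8$. The chain rule and (6) give

$$
D_{\rm KL}(P_j\|P_0)\le\frac{n\beta^2}{32}\,e^{-c'\sqrt{As}}.
$$

By Fano's inequality, any guess of $j$ has average error probability at least

$$
1-\frac{\max_jD_{\rm KL}(P_j\|P_0)+\log2}{\log J}.
$$

For $c\le c'$ and the stated $n$, this is at least $1/3$. The support determines $j$, and averaging yields a fixed initial segment on which the estimator fails with this probability. ∎

### 4.6 Proof of Theorem 3.3

Apply Lemma 4.6 with $k=2\lfloor s/4\rfloor$ and $R=s$. Add an output unit whose parameter $\theta$ is $1/k$ on block 1 and zero elsewhere. Add also $N'=\lceil Cn^2\log(2n)\rceil$ isolated units with baseline zero. Leave any remaining units isolated, and run the process in stationarity.

We construct a second vector with the same fitted values as $\theta$ and much smaller norm. By the definition of $Z_t$,

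$$
\langle\theta,X_t\rangle=\text{const}-\frac1k\sum_{r\ge2}8^{1-r}\sum_qX_{t,u(r,q)}+e_t,\qquad e_t=\frac{Z_t}{2k}.
$$

The weights on the right have total magnitude at most $1/7$. Since $n\le e^{cs}$, with probability at least $0.95$ we have $|e_t|\le8^{-s}$ for all $t\in[n]$.

Let $Y\in\{\pm1\}^{n\times N'}$ record the lag-one values of the $N'$ added units, in $\pm1$ coding, and put $G=YY^\top/N'$. By Hoeffding's inequality, with probability at least $0.95$ all off-diagonal entries of $G$ have magnitude at most $1/(2n)$. Then $\|G^{-1}e\|_1\le2\|e\|_1$, and

$$
e=Y\big(Y^\top G^{-1}e/N'\big).
$$

In $\{0,1\}$ coding, this represents $e$ by a constant and weights of total magnitude at most $4\|e\|_1\le4n8^{-s}\le1/10$.

Hence there is a vector $w$ that vanishes on block 1, with $\|w_{\ge1}\|_1\le1/4$ and $\langle w,X_t\rangle=\langle\theta,X_t\rangle$ for all $t\in[n]$. The likelihood is constant in the direction $w-\theta$. Suppose a solution is positive on a fraction $\phi$ of block 1. The one-sided derivative of its $\ell_1$ penalty in that direction is at most $\lambda_n(-\phi+(1-\phi)+1/4)$. Optimality requires this to be nonnegative, so $\phi\le5/8$. ∎

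## 5 Concentration of Inverse Probability Weights

We now prove Proposition 4.2. The idea is to reweight the data as if the bits in $T$ had been set by hand. Such an intervention leaves older bits unchanged, and moves the mean of any other newer bit by at most $1-2\varepsilon$.

Order all bits by time and then by unit, so that $X_{t,u}$ has position $(t-p)N+u$. Let $\mathcal F_{t,u}$ be generated by the bits that precede it. For $t>p$,

$$
\pi_{t,u}:=\mathbb P(X_{t,u}=1\mid\mathcal F_{t,u})\in[\varepsilon,1-\varepsilon].
$$

For a set $T$ and a pattern $z\in\{0,1\}^T$, define

$$
\omega_{t,u}=\frac{\mathbf 1\{X_{t,u}=z_u\}}{\mathbb P(X_{t,u}=z_u\mid\mathcal F_{t,u})},\qquad W_t^{T}=\prod_{u\in T}\omega_{t,u}.
$$

We suppress $z$ in the notation, and set $W^\emptyset=1$. For $T'\subseteq[1,u)$ and $0\le a<u$, consider the sequences

$$
W_t^{T'}X_{t,a}\,(\omega_{t,u}-1)\quad(|T'|\le k-1),\qquad\qquad W_t^{T'}(X_{t,u}-\pi_{t,u})\quad(|T'|\le k). \tag{7}
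$$

Each term is bounded by $\varepsilon^{-k}$, has mean zero given $\mathcal F_{t,u}$, and is measurable with respect to $\mathcal F_{t+1,u}$. Thus each sequence is a martingale difference sequence in $t$, even though the windows overlap. Counting all patterns, there are at most $(2d)^{Ck}$ such sequences. By (2), with probability at least $1-\delta/3$, all their averages have magnitude at most $\tau=C\sqrt k\,\varepsilon^{-k}\lambda$.

Fix $T$ with $|T|\le k$ and a coordinate $a$. Remove from $W^T$ the factors with index greater than $a$, newest first. Each removal changes $\mathbb E_n[W^TX_a]$ by an average of the first kind in (7). Hence

$$
\big|\mathbb E_n[W^TX_a]-\mathbb E_n[W^{T\cap[1,a]}X_a]\big|\le k\tau.
$$

Taking $a=0$ shows that $|\mathbb E_n[W^T]-1|\le k\tau$ for every such $T$. We now have three cases.

1. If $a<\min T$, then $\mathbb E_n[W^TX_a]$ is within $k\tau$ of $\mathbb E_n[X_a]$.
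2. If $a\in T$, then $W^TX_a=z_aW^T$, so the average is within $k\tau$ of $z_a$.
3. If $a\in T^+$, the second kind of sequence in (7) shows that the average is within $(k+1)\tau$ of $\mathbb E_n[W^{T\cap[1,a)}\pi_a]$. It is therefore within $3k\tau$ of the interval $[\varepsilon,1-\varepsilon]$.

Given $\Delta$, set $z_u=\mathbf 1\{\Delta_u>0\}$ for $u\in T$. Let $V_t$ be the weight $W_t^T$ for the pattern $z$ minus the weight for the complementary pattern. The three cases give

$$
\mathbb E_n[V\langle\Delta,X\rangle]\ge\|\Delta_T\|_1-(1-2\varepsilon)\|\Delta_{T^+}\|_1-6k\tau\|\Delta\|_1 .
$$

Since $|V_t|\le\varepsilon^{-k}$, the left side is at most $\varepsilon^{-k}\|\Delta\|_n$. This proves (5). ∎

The weights appear only in the analysis. None of the estimators computes them.

## 6 Proofs of Key Auxiliary Results

### 6.1 Proof of Proposition 4.4

**The decoder.** We maintain a cut $v_j$ and a vector $\zeta$ supported on $[v_j,d]$. Initially $v_0=d+1$ and $\zeta=0$. Phase $j=1,2,\dots$ uses the tolerance $a_j=(32/\varepsilon)^j\gamma$ and has three steps.

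1. For each $v$ with $1\le v<v_{j-1}$, compute
$$
\theta^{(v)}\in\arg\min_{\theta'\in\mathcal K}\|(\theta'-\zeta)_{\ge v}\|_1,\qquad g^{(v)}=(\theta^{(v)}-\zeta)_{\ge v}.
$$
Call $v$ *acceptable* if the $\ell_1$ mass of $g^{(v)}$ outside its $k$ largest entries in magnitude is at most $a_j$.
2. If no $v$ is acceptable, put $v_j=v_{j-1}$. Otherwise let $v_j$ be the smallest acceptable $v$, and add those $k$ entries of $g^{(v_j)}$ to $\zeta$.
3. If $v_j=1$, return $\theta^{(1)}$.

The decoder does not know how many parents it passes in a phase. We show that a phase can increase the error substantially only by passing many parents. With $\zeta$ taken at the end of phase $j$, define

$$
F_j=\|(\theta-\zeta)_{\ge v_j}\|_1+2\gamma,\qquad q_j=\big\lfloor|S\cap[v_j,v_{j-1})|/k\big\rfloor .
$$

Then $F_0=2\gamma$ and $\sum_jq_j\le s/k$.

Within phase $j$, for a given $v$, write $e=(\theta-\zeta)_{\ge v}$ with $\zeta$ not yet updated. Also write $g=g^{(v)}$, $\Delta=\theta^{(v)}-\theta$ and $T=S\cap[v,v_{j-1})$. Complements are taken in $[v,d]$. Since $\sigma\le\gamma$,

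$$
\Delta_{\ge v}=g-e,\qquad\|e_{T^c}\|_1\le F_{j-1}-\gamma. \tag{8}
$$

**Step 1: A small error forces progress.** Suppose $F_{j-1}\le\varepsilon a_j$ and $|T|\le k$. Since $\theta\in\mathcal K$, we have $\|g\|_1\le\|e\|_1$. By (5),

$$
\|g_{T^c}\|_1\le\|e_{T^c}\|_1+\|\Delta_T\|_1\le\|e_{T^c}\|_1+(1-2\varepsilon)\big(\|g_{T^c}\|_1+\|e_{T^c}\|_1\big)+\gamma .
$$

Hence $\|g_{T^c}\|_1\le F_{j-1}/\varepsilon\le a_j$, and $v$ is acceptable. Consequently, if $F_{j-1}\le\varepsilon a_j$, then either phase $j$ is the last or $q_j\ge1$.

**Step 2: Growth of the error.** Suppose the cut moves to $v=v_j$. Let $U$ be the union of $T$ and the positions of the $k$ selected entries of $g$. Then $|U|\le(q_j+2)k$, and (8) gives $\|\Delta_{U^c}\|_1\le a_j+F_{j-1}-\gamma$. By Lemma 4.3,

$$
\|\Delta_{\ge v_j}\|_1\le2^{q_j+2}(a_j+F_{j-1}). \tag{9}
$$

On $[v_j,d]$, the updated $\zeta$ is within $a_j$ of $\theta^{(v_j)}$. Therefore

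$$
F_j\le2^{q_j+3}(a_j+F_{j-1}). \tag{10}
$$

This also holds if the cut does not move, since then $F_j=F_{j-1}$.

**Step 3: Counting phases.** Put $m_j=q_1+\dots+q_j-j$. We claim that for $j=0$, and after every phase but the last,

$$
m_j\ge0\qquad\text{and}\qquad F_j\le2^{m_j}\varepsilon a_{j+1}.
$$

This is clear for $j=0$. Assume it for $j-1$. Then $a_j+F_{j-1}\le2^{m_{j-1}+1}a_j$, so the right side of (10) is at most

$$
2^{m_j+5}a_j=2^{m_j}\varepsilon a_{j+1}.
$$

If $m_{j-1}\ge1$, then $m_j\ge0$. If $m_{j-1}=0$, Step 1 gives $q_j\ge1$ unless phase $j$ is the last. This proves the claim.

The inequality $m_j\ge0$ implies $j\le s/k$. So the decoder stops at some phase $J\le s/k+1$. By (9), its error is at most

$$
2^{m_J+5}a_J\le2^{s/k+5}(16/\varepsilon)^J\gamma\le16\,(32/\varepsilon)^{s/k+1}\gamma. \qquad∎
$$

### 6.2 Proof of Lemma 4.6

We first build an acyclic network of $\pm1$ units. A unit with *field* $h$ equals $+1$ with probability $f(h)$, independently given its parents. Put $\alpha=A/7$.

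**Step 1: Reliable computation.** A *bundle* is a group of $k$ units. It *carries* the bit $\kappa\in\{\pm1\}$ if at most $k/16$ of its units differ from $\kappa$. Its mean $\mu$ then satisfies $\kappa\mu\ge7/8$. We use four components.

- A *constant* is a bundle whose units have field $\alpha\kappa$.
- A *reader* of a single unit $y$ is a bundle whose units have field $\alpha y$. It should carry $y$.
- A *NAND gate* applied to bundles with means $\mu_1,\mu_2$ is a bundle whose units have field $\alpha(1-\mu_1-\mu_2)$.
- A *probe* is a single unit with field $\alpha\mu$, where $\mu$ is the mean of a bundle. It should equal the bit carried by that bundle, which we call its *command*.

If the input bundles carry their intended bits, each of these fields has the intended sign and magnitude at least $\alpha/2$. The unit then errs with probability at most $e^{-\alpha/2}$. In a group of $k$ conditionally independent units, more than $k/16$ err with probability at most

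$$
2^ke^{-\alpha k/32}\le e^{-cAk}, \tag{11}
$$

provided $A_0$ is large. In $\{0,1\}$ coding, every unit has at most $2k$ parents and parameter norm at most $7\alpha=A$. Its nonzero weights have magnitude at least $2\alpha/k$.

**Step 2: Error feedback.** Block $r$ consists of $k$ probes $y_{r,q}$ with commands $\kappa_{r,q}$. Define

$$
D_0=0,\qquad D_r=\sum_q(y_{r,q}-\kappa_{r,q}),\qquad \kappa_{r,q}=+1\iff q\le k/2-4D_{r-1}.
$$

The commands of block 1 are constants. For $r\ge2$, each command compares a sum of $2k$ signed bits with a fixed threshold. Such a function has a circuit of two-input NAND gates of depth $O(\log k)$ and size $k^{O(1)}$, by the standard circuits for addition [Weg87]. We implement it with the bundles above, using readers for the probes of block $r-1$. The network has at most $Rk^C$ units and depth at most $CR\log k$.

List the bundles and blocks in topological order, and apply (11) to the first one with more than $k/16$ errors. With probability at least $1-Rk^Ce^{-cAk}$ there is none. On this event $|D_r|\le k/8$ for all $r$. Since $k$ is even, $\sum_q\kappa_{r,q}=-8D_{r-1}$, and so

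$$
\sum_qy_{r,q}=D_r-8D_{r-1}.
$$

The weighted sum therefore telescopes:

$$
\Big|\sum_{r=1}^R8^{1-r}\sum_qy_{r,q}\Big|=8^{1-R}|D_R|\le k8^{-R}.
$$

**Step 3: Embedding in time.** Let $h(g)$ be the length of the longest path ending at unit $g$, and let $H=\max_gh(g)$. Give the edge $g'\to g$ the lag $h(g)-h(g')\ge1$. For each $\tau\in\mathbb Z$, run an independent copy of the acyclic network, and let $x_g^{\tau+h(g)}$ be the value of $g$ in that copy, in $\{0,1\}$ coding. The resulting process satisfies (1), is stationary, and is $H$-dependent.

Let $u(r,q)$ be the coordinate of the probe $g=(r,q)$ at lag $H+1-h(g)\le p$. At time $t$, all these coordinates belong to the copy $\tau=t-H-1$. Step 2 then gives the bound on $Z_t$. ∎

## 7 Discussion

We determined, up to constants in the exponent, the sample complexity of sparse Bernoulli networks with long memory under assumptions on their inputs alone. The cost is $e^{\Theta(\sqrt{As})}$, and for fixed $A$ it is attained efficiently. The same proofs apply to independent samples from a logistic Bayesian network with a known ordering: the sequences (7) remain martingale differences, and the hard instances are of this form.

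Several questions remain. Our efficient procedures are sharp either in $\beta$ (Theorem 3.1) or in $A$ (Theorem 3.2(a)), and we have not shown that one procedure is sharp in both. For $p$ below $\sqrt s\log s$, the bounds on the exponent leave a logarithmic gap. The lower bound needs $A\ge A_0$, and it would be interesting to locate the input weight at which superpolynomial cost first appears. Our results also do not address the best polynomial dependence on sparsity under the weak-coupling hypotheses of [PSA+19].

## Appendix A: Proof of Proposition 4.5

Let $I_\ell$ be the set of coordinates at lag $\ell$, let $\mathcal G_t$ be generated by the process up to time $t$, and put $\Lambda=\max\{1,AL_f\}$. For $u\in I_\ell$, define

$$
V_{t,u}=\frac{X_{t,u}-\pi_{t,u}}{\pi_{t,u}(1-\pi_{t,u})},\qquad J_{t,u,a}=\mathbb E[V_{t,u}X_{t,a}\mid\mathcal G_{t-\ell-1}].
$$

Then $|V_{t,u}|\le1/\varepsilon$. The quantity $J_{t,u,a}$ is the difference between the conditional means of $X_{t,a}$ given $X_{t,u}=1$ and given $X_{t,u}=0$. It equals $1$ if $a=u$. It vanishes for $a=0$, and for every other $a$ at lag $\ell$ or more. For $a\in I_{\ell'}$ with $\ell'<\ell$, we claim that

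$$
\sum_{u\in I_\ell}|J_{t,u,a}|\le\Lambda^{\ell-\ell'}. \tag{12}
$$

For each $u$, couple the two conditioned processes by using the same uniform random variables. For each bit, sum over $u$ the probability that the coupled processes disagree there. This sum is $0$ before time $t-\ell$ and $1$ at time $t-\ell$. At a later bit, (A1) and (A2) bound it by $AL_f$ times its maximum over earlier times. Induction gives (12).

Along each residue class of $t$ modulo $p$, the sequence $V_{t,u}X_{t,a}-J_{t,u,a}$ is a martingale difference sequence bounded by $2/\varepsilon$. Apply the Azuma–Hoeffding inequality to each class and sum. With probability at least $1-\delta/3$,

$$
|\mathbb E_n[V_uX_a-J_{u,a}]|\le C\sqrt p\,\lambda\qquad\text{for all }u,a.
$$

Multiply $\langle\Delta,X_t\rangle$ by $\sum_{u\in S\cap I_\ell}\mathrm{sign}(\Delta_u)V_{t,u}$, which is bounded by $s/\varepsilon$, and average over $t$. By (12) and Lemma 4.1, every $\theta'\in\mathcal K(\theta^\circ,\rho)$ satisfies

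$$
\|\Delta_{S\cap I_\ell}\|_1\le\sum_{\ell'<\ell}\Lambda^{\ell-\ell'}\|\Delta_{I_{\ell'}}\|_1+\gamma,\qquad\gamma=Cs\sqrt{p\rho\lambda}. \tag{13}
$$

Define $\|\Delta\|_w=\sum_\ell(4\Lambda)^{-\ell}\|\Delta_{I_\ell}\|_1$. Multiplying (13) by $(4\Lambda)^{-\ell}$ and summing over $\ell$ gives

$$
\|\Delta_S\|_w\le(\|\Delta\|_w+\gamma)/3.
$$

Let $\theta'$ minimize $\|\cdot\|_w$ over $\mathcal K(\theta^\circ,\rho)$. Then $\|\theta'\|_w\le\|\theta\|_w$, which implies $\|\Delta\|_w\le2\|\Delta_S\|_w+2\sigma$. Together these give $\|\Delta\|_w\le2\gamma+6\sigma$, and hence

$$
\|\Delta_{\ge1}\|_1\le(4\Lambda)^p(2\gamma+6\sigma).
$$

Inequality (4) and Lemma 4.1 complete the proof. ∎
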